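\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\D}{\partial}\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sC}{\mathscr C}\newcommand{\cZ}{\mathcal Z}\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}
\newcommand{\fC}{\mathfrak C}\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Global well-posedness and blow-up for the stochastic\\ Ginzburg-Landau equation with harmonic potential}
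\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the renormalised defocusing complex Ginzburg-Landau equation with harmonic potential is globally well-posed and comes down from infinity in the full subcritical regime. In dimension $d\le4$, this holds for arbitrarily weak dissipation. In higher dimension, it holds when the phase of the diffusion coefficient is at most $\min(\pi/3,\sqrt{12/d})$. The order $d^{-1/2}$ is optimal: beyond a constant multiple of it, we construct self-similar singularities, and global existence for all initial data fails.
\end{abstract}
\tableofcontents

\section{Introduction}

The object of this paper is the large-time behaviour of the equation on $\R^d$
\begin{equation}\label{eq:bare}
\D_tu+\gamma(\mathrm Hu+\lambda|u|^2u)=\sqrt{2\Re\gamma}\,\xi,\qquad \mathrm H=-\Delta+|x|^2,
\end{equation}
where $\lambda>0$ and $\gamma=|\gamma|e^{i\theta}$ with $|\theta|<\pi/2$. The noise $\xi$ is a centred complex Gaussian field whose law is invariant under multiplication by unit complex numbers. It is white in time, and its spatial covariance is real and satisfies $0\le\widehat{\mathrm{Cov}}(k)\lesssim\jb k^{2\beta-2-d}$, with
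\begin{equation}\label{eq:beta}
2<\beta<3\wedge\tfrac{d+14}6 .
\end{equation}
Space-time white noise corresponds to $\beta=1+d/2$. Let $\xi_\eps$, $\eps\in(0,1]$, be the spatial convolution of $\xi$ with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, where $\rho$ is real, smooth, supported in the unit ball and of integral one. The renormalised equation is
\begin{equation}\label{eq:ren}
\D_tu_\eps+\gamma(\mathrm Hu_\eps+\lambda|u_\eps|^2u_\eps)=\fC_\eps u_\eps+\sqrt{2\Re\gamma}\,\xi_\eps .
\end{equation}
The main theorem of Mackowiak and Minguella \cite{MM} states that, for $\beta<3\wedge(2+d/4)$ and suitable constants $\fC_\eps$, its solutions converge up to a random time. They expect the solutions to be global. We prove this in dimension at most four, and we find the order of magnitude of the phases for which it holds in high dimension.

\subsection{Main results}

The space $\sC^{-a}$, with norm $\|\cdot\|_a$, is a H\"older-Besov space adapted to the harmonic oscillator; see Section \ref{sec:not}. We set $\sigma_*=\frac23\wedge\frac{d+2}6$ and consider the condition
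\begin{equation}\label{eq:C}
d\le4,\qquad\text{or}\qquad \cos\theta\ge\tfrac12\ \text{ and }\ \cos\theta>1-\tfrac6d .
\end{equation}
It holds in every dimension when $|\theta|\le\min(\pi/3,\sqrt{12/d})$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:beta} and \eqref{eq:C}. There are deterministic constants $\fC_\eps\in\C$ such that the following holds for every $a\in(\beta-2,1)$.
\begin{enumerate}
\item[(i)] For each $\eps$, almost surely, the solution of \eqref{eq:ren} is global for every initial condition in $C_b(\R^d)$.
\item[(ii)] There are a constant $C$ and random variables $\mathcal Y_\eps(t)$, which do not depend on the initial condition and satisfy $\sup_{\eps,t}\E\,\mathcal Y_\eps(t)^p<\infty$ for all $p$, such that
\[\|u_\eps(t)\|_a\le Ct^{-1/2}+\mathcal Y_\eps(t)\qquad\text{for all }t>0 .\]
\item[(iii)] Let $0<\sigma<\sigma_*\wedge a$, and let deterministic initial conditions $u_{0,\eps}\in C_b$ converge to $u_0$ in $\sC^{-\sigma}$. Then $u_\eps$ converges in $L^p(\Omega;C([0,T];\sC^{-a}))$ for all $p,T<\infty$. The limit depends neither on $\rho$ nor on the approximation of $u_0$.
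\end{enumerate}
\end{theorem}

\begin{proof}
The constants and the stochastic estimates are provided by Proposition \ref{prop:stoch}. Items (i) and (ii) follow from Proposition \ref{prop:apriori}, and item (iii) is proved in Section \ref{sec:conv}.
\end{proof}

\begin{corollary}\label{cor}
If moreover $\beta-2<\sigma<\sigma_*$, the limit defines a Feller semigroup on $\sC^{-\sigma}$ which has an invariant probability measure. This applies to white noise on $\R^3$ for every $\lambda>0$ and every $\gamma$ with $\Re\gamma>0$.
\end{corollary}

Our second result shows that a condition such as \eqref{eq:C} is needed.

\begin{theorem}\label{thm:blow}
There is an absolute constant $\Theta$ such that the following holds whenever $\Theta/\sqrt d\le|\theta|<\pi/2$.
\begin{enumerate}
\item[(i)] The equation $\D_tu=\gamma(\Delta u-\lambda|u|^2u)$ has a smooth solution on $t<0$ of the form
\[u_*(t,x)=(-t)^{-\frac12-i\omega}\,Q\Big(\frac{|x|^2}{-2dt}\Big),\qquad\omega\in\R,\quad |Q(y)|\asymp(1+y)^{-1/2}.\]
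\item[(ii)] Fix $\eps$ and any value of $\fC_\eps$. Almost surely, for every small enough $T>0$, there is an initial condition in $C_b$ for which the solution of \eqref{eq:ren} exists on $[0,T)$ and is unbounded in $\sC^{-a}$ for every $a\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Sections \ref{sec:profile} and \ref{sec:transfer}.
\end{proof}

\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}
\item For $d\le3$, the range \eqref{eq:beta} is larger than that of \cite{MM}. Its endpoints are the critical value $\beta=3$ and the value at which the variance of the Wick cube diverges.
\item The local statement of \cite{MM} allows data of regularity $-\sigma$ for any $\sigma<\beta$. We do not recover that range: the cubic heat equation exhibits norm inflation for $\sigma\ge2/3$, even without noise \cite{COW}. Items (i) and (ii) of Theorem \ref{thm:main} do apply to bounded approximations of arbitrary data.
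\item As in \cite{MM}, the constants are computed from the heat kernel alone. Any convergent sequence may be added to them. We neither use nor reprove the factorisation of $\fC_\eps$ in $\gamma$ or the identity in law stated there.
\item Theorem \ref{thm:main} also holds on the torus, with $-\Delta$ in place of $\mathrm H$. In the proof, one deletes the trap vertex and replaces $\jb x$ by $1$.
\item We leave open the phases that are covered by neither theorem, and the identification of the invariant measure with the Gibbs measure. The initial condition in Theorem \ref{thm:blow} depends on $\eps$ and on the noise.
\end{enumerate}
\end{remark}

\subsection{Strategy of proof}

We use Duch's flow approach \cite{Duc}, with a remainder as in \cite{DGR} and coefficients indexed by trees as in \cite{BM}. We cut off the heat kernel in both space and time, and we treat the potential and the initial condition as vertices. All the coefficients are then local. We estimate them with the Gaussian spectral gap inequality, an idea introduced for regularity structures in \cite{LOTT,HS}. No estimate from \cite{MM} is used.

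To obtain global bounds, we zoom in on a point where the solution is large. The noise disappears in the limit, a principle that was developed for the real heat operator by Chevyrev and Gubinelli \cite{CG}. It remains to show that bounded ancient solutions of the deterministic equation vanish. At that stage the energy is finite locally, although it is infinite for \eqref{eq:bare}. This is why no lower bound on the dissipation is needed for $d\le4$.

For the blow-up, we extend the profile equation to complex radii. When $\theta^2d$ is large, it has two well separated turning points, near which it reduces to a quadratic equation. A profile exists if a Stokes constant of this inner equation vanishes, and Hadamard's factorisation theorem shows that it does for some complex amplitude. Inner equations of this kind are classical in exponential asymptotics \cite{KS}.

\subsection{Literature}

With a harmonic potential, the two-dimensional equation was studied in \cite{BDF}. In dimension three, Deya, Fukuizumi and Thomann \cite{DFT} proved global well-posedness and the existence of an invariant measure for the real equation with white noise, using a counterterm that depends on $x$. They expect similar bounds in the complex case when the dissipation is large. On $\mathbb T^3$, Hoshino \cite{Hos} proved global well-posedness for white noise when $\Re\gamma>|\Im\gamma|/(2\sqrt2)$. He allows the cubic coefficient to have a different phase; when the phases agree, as in \eqref{eq:bare}, our result removes his condition. On $\mathbb T^2$, arbitrary dissipation was treated by Matsuda \cite{Mat}. The a priori bounds that we know in the full subcritical regime \cite{CMW,DGR,CG} concern real diffusions. The deterministic estimates of Appendix \ref{app:L} are variants of the classical $L^p$ and local energy methods \cite{DGL,GV}.

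Self-similar singularities of the focusing Ginzburg-Landau equation were studied in \cite{PS,DF}. Blow-up for supercritical defocusing Schr\"odinger equations was discovered in \cite{MRRS}, and self-similar examples were recently obtained in \cite{OAI,BCGS}. We know of no earlier example for the defocusing cubic equation considered here, which has positive dissipation and a decreasing energy.

\subsection{Notations}\label{sec:not}

We write $\alpha=\beta-2$, $L=\D_t-\gamma\Delta$, $\jb x=(1+|x|^2)^{1/2}$ and $\one_+=\one_{t>0}$. For $z=(t,x)$, we set $|z|=|t|^{1/2}\vee|x|$. The corresponding ball is $B(z,\nu)$, and $B^-(z,\nu)$ is its part with times at most $t$. Solutions are extended by zero to negative times.

\smallskip\noindent\textit{Function spaces.} Let $\cB^r$ be the set of real functions on $\R^d$ supported in the unit ball, of $C^r$ norm at most one, and let $\varphi_x^\nu=\nu^{-d}\varphi((\cdot-x)/\nu)$. For $a\in[0,1)$ and $\mu\in(0,1]$, set
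\[\|f\|_{a,\mu}=\sup\big\{\nu^a|\jb{f,\varphi_x^\nu}|:\ \varphi\in\cB^1,\ x\in\R^d,\ \nu\le\mu\wedge\jb x^{-1}\big\},\qquad\|f\|_a=\|f\|_{a,1}.\]
The space $\sC^{-a}$ is the completion of $C_b$ for $\|\cdot\|_a$. On compact sets, this is the usual $B^{-a}_{\infty,\infty}$ topology. A partition of unity gives
\begin{equation}\label{eq:mu}
\|f\|_{a,\mu}\lesssim(\mu/\mu')^a\|f\|_{a,\mu'}\qquad(\mu'\le\mu).
\end{equation}

\noindent\textit{Norms for forces.} Given a large integer $r$ and a small $\varsigma>0$, set, for $z=(t,x)$,
\[\|f\|_{z,\nu}=\sup\big\{\nu^{-2}(\nu^2/|I|)^\varsigma|\jb{f,\one_I\otimes\varphi_x^\nu}|:\ I=(t_1,t_2]\subset(t-\nu^2,t],\ \varphi\in\cB^r\big\}.\]
We write $\|f\|^0_{z,\nu}$ when $\varsigma=0$. If $f$ is a real-multilinear function of fields $\phi_1,\dots,\phi_m$, we also take the supremum over fields whose derivatives of order at most $r$, after parabolic rescaling by $\nu$, are bounded by one. Cutting the test function into pieces of size $\nu'\le\nu$ gives
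\begin{equation}\label{eq:scale}
\|f\|_{z,\nu}\lesssim\sup_{B^-(z,\nu+\nu')}\|f\|_{\cdot,\nu'},\qquad
\|f\|_{z,\nu}\lesssim\Big(\frac\nu{\nu'}\Big)^{2\varsigma}\fint_{B(z,3\nu)}\|f\|_{z',\nu'}\,dz'.
\end{equation}

\noindent\textit{Kernels.} Let $G$ be the fundamental solution of $L$. Let $\chi$ be smooth, supported in $B(0,1)$, even in $x$ and equal to one near the origin. Set $K_\nu(t,x)=\chi(t/\nu^2,x/\nu)G(t,x)$ and $\dot K_\nu=\D_\nu K_\nu$. Both $\nu^{-1}\dot K_\nu$ and $P_\nu=\delta-LK_\nu$ are $L^1$-normalised rescalings of fixed smooth functions supported in $t\ge0$, and $\int P_\nu=1$. We identify kernels with convolution operators.

\section{The flow approach}

We consider planar rooted trees whose inner vertices are either \emph{cubic}, with three children, or \emph{traps}, with one child. A leaf is a noise $\Xi$, a datum $\Upsilon$, or a leg. The tree reduced to one leg is excluded. We denote by $n,j,m,k$ the numbers of cubic vertices, traps, legs and data, and by $s$ the number of \emph{sources}, that is, of noises and data. Thus $m+s=2n+1$. The degree is
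\[\deg\tau=-2-\alpha+(2-2\alpha)n+2j+\alpha m+(\alpha-\sigma)k ,\]
and $\deg_a\tau$ is obtained by replacing both $\alpha$ and $\sigma$ by $a$. The tree $\tau_1\circ_i\tau_2$ is obtained by substituting $\tau_2$ for the $i$-th leg of $\tau_1$. Its degree is $\deg\tau_1+\deg\tau_2+2$. A \emph{mass tree} is a tree with $m=1$, $j=k=0$ and $\deg\tau\le0$. There are finitely many of them.

The force coefficient $F^\tau_\nu$ is a real-multilinear function of $m$ fields. It is defined recursively by
\begin{equation}\label{eq:flow}
\D_\nu F_\nu^\tau=\sum_{\tau=\tau_1\circ_i\tau_2}F_\nu^{\tau_1}\circ_i\dot K_\nu F_\nu^{\tau_2},
\end{equation}
where $\circ_i$ now denotes substitution in the $i$-th argument. The non-zero initial values $F_0^\tau$ are
\[\sqrt{2\Re\gamma}\,\one_+\xi_\eps,\qquad\delta_0\otimes u_{0,\eps},\qquad-\gamma\one_+|x|^2\phi,\qquad-\gamma\lambda\one_+\phi_1\phi_2\bar\phi_3,\qquad c_\tau\one_+\phi .\]
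They correspond respectively to $\Xi$, to $\Upsilon$, to the trap and the cubic vertex carrying only legs, and to the mass trees. We set $\fC_\eps=\sum c_\tau$.

The following properties are immediate by induction.
\begin{itemize}
\item The value of $F^\tau_\nu$ at $z$ involves its arguments, the noise and the datum only in $B^-(z,C\nu)$. If $k\ge1$, then $F_\nu^\tau$ is supported in $0\le t\le C\nu^2$.
\item For $\tau\ne\Xi,\Upsilon$, fixed $\eps$ and locally bounded arguments, $F_\nu^\tau$ is locally bounded uniformly in $\nu$ and tends to $F_0^\tau$ almost everywhere. Indeed, $\int_0^1|\dot K_\nu F_0^\tau|\,d\nu$ is locally bounded for the two sources.
\item If $s=0$, then $\deg\tau=2(n+j-1)$ and
\begin{equation}\label{eq:det}
|F^\tau_\nu(\phi_1,\dots,\phi_m)(z)|\lesssim\nu^{2(n+j-1)}\jb x^{2j}\prod\nolimits_i\sup_{B^-(z,C\nu)}|\phi_i| .
\end{equation}
\end{itemize}
A smooth test function is an average of test functions of the form $\one_I\otimes\varphi$. Hence $\dot K_\nu f$ and its rescaled derivatives at $z$ are $O(\nu\|f\|^0_{z,\nu})$. By locality,
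\begin{equation}\label{eq:bil}
\|F^{\tau_1}_\nu\circ_i\dot K_\nu f\|_{z,\nu}\lesssim\nu\,\|F^{\tau_1}_\nu\|_{z,\nu}\sup_{B^-(z,C\nu)}\|f\|^0_{\cdot,\nu}.
\end{equation}

Fix $a\in(\alpha,1)$ and an integer $N\ge(2+a)/(2-2a)$. The set $\cT$ of trees with $n+j\le N$ contains all mass trees. With $F_\nu[\phi]=\sum_{\tau\in\cT}F_\nu^\tau(\phi,\dots,\phi)$, equation \eqref{eq:ren} and its initial condition read $Lu=F_0[u]$. We measure the coefficients by
\[\cZ(t)=1+\max_{\tau\in\cT,\,s\ge1}\ \sup_{x}\sup_{\nu\le1/\jb x}\nu^{-\deg_a\tau}\jb x^{-2j}\|F_\nu^\tau\|_{(t,x),\nu},\]
where the norm $\|\cdot\|^0$ is used for $\Upsilon$. Let $\cZ^\circ$ be the same quantity restricted to trees with $k=0$. Given a second regularisation and a second datum, let $\mathcal D(t)$ be the same maximum, without the term $1$, for the differences of the coefficients.

\begin{proposition}\label{prop:stoch}
Assume \eqref{eq:beta}. There are constants $c_\tau$, independent of $a$ and of the datum, such that for suitable $r,\varsigma$ all moments of $\sup_{[t-1,t]}\cZ^\circ$ are bounded uniformly in $t$ and $\eps$. For data as in Theorem \ref{thm:main}(iii), the same holds for $\cZ$, and $\sup_{[0,T]}\mathcal D\to0$ in probability as $\eps,\eps'\to0$, even if the two mollifiers differ.
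\end{proposition}

The proof is given in Section \ref{sec:proba}. We now derive local estimates on a solution $u$. Let $z_0=(t_0,x_0)$, $A\ge1$ and $\ell\le\frac12\wedge\frac2{\jb{x_0}}$ be such that $g:=A^2\ell^{2-2a}\le1$. With $S(t,x)=z_0+(\ell^2t,\ell x)$, set
\begin{equation}\label{eq:resc}
U=A^{-1}\ell^au\circ S,\qquad\hat F^\tau_\nu(\phi_1,\dots)=A^{-1}\ell^{2+a}F^\tau_{\ell\nu}(A\ell^{-a}\phi_1\circ S^{-1},\dots)\circ S .
\end{equation}
The coefficients $\hat F$ satisfy \eqref{eq:flow}, and $LU=\hat F_0[U]$. The cubic coupling is now $\lambda g$ and the potential is $\ell^2|x_0+\ell x|^2$. Since $m+s=2n+1$, we have for $z\in B^-(0,2)$ and $\nu\le1/3$
\begin{equation}\label{eq:hat}
\|\hat F_\nu^\tau\|_{z,\nu}\lesssim A^{-s}\cZ\,g^n\nu^{\deg_a\tau},
\end{equation}
where $\cZ$ is evaluated at the time of $Sz$ and is absent if $s=0$. Define
\[U_\nu=P_\nu U=U-K_\nu LU,\qquad R_\nu=LU-\hat F_\nu[U_\nu].\]
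Finally, let $\cN=\one_+(\fC_\eps u-\gamma\lambda|u|^2u)$ and $\hat\cN=A^{-1}\ell^{2+a}\cN\circ S$.

\begin{lemma}\label{lem:rem}
Suppose that $u$ exists up to time $t_0$, and that $\cZ(t)\le A$ and $\|u(t)\|_{a,\ell}\le A$ on $[t_0-4\ell^2,t_0]$. There is a constant $\nu_0>0$ such that
\[\|R_\nu\|_{z,\nu}\lesssim\nu^{2-2a}\quad\big(z\in B^-(0,\tfrac32),\ \nu\le\nu_0\big),\qquad\|\hat\cN\|_{0,1}\lesssim g .\]
If $t_0\ge C\ell^2$, then $\cZ$ may be replaced by $\cZ^\circ$. If $u'$ is a second solution satisfying the same hypotheses, and $\|u-u'\|_{a,\ell}+\mathcal D\le A\eta$ on that interval, then $\|\hat\cN-\hat\cN'\|_{0,1}\lesssim g\eta$.
\end{lemma}

\begin{proof}
Since $\D_\nu U_\nu=-\dot K_\nu(\hat F_\nu[U_\nu]+R_\nu)$, the flow equation gives
\begin{equation}\label{eq:R}
\D_\nu R_\nu=\mathrm D\hat F_\nu[U_\nu]\dot K_\nu R_\nu+\sum_{\substack{\tau_1,\tau_2\in\cT\\ \tau_1\circ_i\tau_2\notin\cT}}(\hat F_\nu^{\tau_1}\circ_i\dot K_\nu\hat F_\nu^{\tau_2})[U_\nu].
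\end{equation}
The two sources cancel in $R_\nu$. It is therefore locally bounded uniformly in $\nu$, and it tends to zero almost everywhere as $\nu\to0$.

The field $U_\nu$ and its rescaled derivatives are $O(\nu^{-a})$. By \eqref{eq:hat}, the derivative $\mathrm D\hat F_\nu[U_\nu]$ has size $O(\nu^{-2a})$. By \eqref{eq:bil}, the sum in \eqref{eq:R} is $O(\nu^{-3-a+(2-2a)(N+1)})=O(\nu^{1-2a})$. Using \eqref{eq:scale}, we obtain, whenever $B^-(z,C\nu)\subset B^-(0,2)$,
\begin{equation}\label{eq:Rint}
\|R_\nu\|_{z,\nu}\lesssim\int_0^\nu\bar\nu^{1-2a}\Big(1+\sup_{B^-(z,C\nu)}\|R_{\bar\nu}\|^0_{\cdot,\bar\nu}\Big)d\bar\nu .
\end{equation}
We also have the crude bound $\|R_\nu\|^0_{z,\nu}\lesssim\nu^{-3}$, from the definition of $R_\nu$ and the identity
\begin{equation}\label{eq:incr}
\jb{LU,\one_{(t_1,t_2]}\otimes\varphi}=\jb{U(t_2)-U(t_1),\varphi}-\gamma\int_{t_1}^{t_2}\jb{U,\Delta\varphi}\,dt .
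\end{equation}
Let $X$ be the supremum of $(2-|z|)^3\|R_\nu\|^0_{z,\nu}$ over $z\in B^-(0,2)$ and $\nu\le(2-|z|)/(2C)$. It is finite. For a small $c>0$, use \eqref{eq:Rint} when $\nu\le c(2-|z|)$ and the crude bound otherwise. This gives $X\lesssim c^{2-2a}(1+X)+c^{-3}$, so $X\lesssim1$. Inserting this in \eqref{eq:Rint} proves the first claim.

Next, $\hat\cN$ is the sum of $\hat F_0^\tau[U]$ over the trees with a cubic root. Its difference with the corresponding sum of $\hat F_\nu^\tau[U_\nu]$ satisfies \eqref{eq:R}, with the same $R_\nu$ on the right and with the outer coefficient restricted to cubic roots. Each term now carries a factor $g$. Taking $\nu=\nu_0$ and using \eqref{eq:scale} gives $\|\hat\cN\|_{0,1}\lesssim g$.

If $t_0\ge C\ell^2$, the trees with $k\ge1$ vanish in the region considered. For two solutions, subtract the equations \eqref{eq:R}. Each resulting term contains either $R_\nu-R'_\nu$ or a difference of coefficients or fields, which provides a factor $\eta$. Thus \eqref{eq:Rint} holds for $R-R'$ with $\eta$ in place of $1$, the crude bound becomes $\eta\nu^{-3}$, and the argument above applies.
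\end{proof}

\section{The harmonic oscillator problem}

Throughout this section, we assume \eqref{eq:beta} and \eqref{eq:C}. We write $u$ for $u_\eps$, and $T^*$ for its maximal time of existence (Lemma \ref{lem:classical}).

\subsection{A priori bounds}

Set $N_\mu(t)=\mu^{1-a}\|u(t)\|_{a,\mu}$.

\begin{lemma}\label{lem:step}
For every $\eta>0$, there is $R\ge1$ with the following property. If $t<T^*$, and if $N_\mu\le1$ and $\mu^{1-a}\cZ\le1/R$ on $[t-R\mu^2,t]$, then $N_\mu(t)\le\eta$. If $t\ge R\mu^2$, then $\cZ$ may be replaced by $\cZ^\circ$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $R\to\infty$, and hence $\mu\to0$. We omit the index of the sequence. Choose $x_0$, $\ell\le\mu\wedge\jb{x_0}^{-1}$ and $\varphi\in\cB^1$ that witness $N_\mu(t)>\eta$. Rescale by \eqref{eq:resc} around $(t,x_0)$, with $A=\mu^{a-1}$. Then $|\jb{U(0),\varphi}|>\eta$ and $g=(\ell/\mu)^{2-2a}\le1$. Along a subsequence, $g\to\bar g$ and $\ell|x_0|\to\fm\le1$, and the rescaled initial time $-t/\ell^2$ converges in $[-\infty,0]$.

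Lemma \ref{lem:rem} eventually applies around each point of the half-space $\R_-\times\R^d$, with the same constants. By \eqref{eq:hat}, all coefficients with a source tend to zero. By \eqref{eq:incr} and $LU=\hat F_{\nu_0}[U_{\nu_0}]+R_{\nu_0}$, the increments of $U$ against a smooth test function are $O(|t_2-t_1|^\varsigma)+o(1)$; the term $o(1)$ accounts for the datum. A subsequence therefore converges, locally uniformly in time and in the local $B^{-a'}_{\infty,\infty}$ topology for $a<a'<1$, to a limit $W$. Since $\cB^1$ is bounded in the dual norm, $W(0)\neq0$. Moreover,
\begin{equation}\label{eq:W}
|\jb{W(t),\psi_x^\nu}|\le\nu^{-a}\qquad\text{for }\psi\in\cB^1,\quad\nu<\bar g^{-1/(2-2a)}\wedge\fm^{-1}.
\end{equation}

Let $\bar F_\nu$ be the sum of the coefficients without sources, built from the coupling $\lambda\bar g$, the constant potential $\fm^2$ and the limit of the time cut-off. The field $W$ vanishes where this cut-off does. Passing to the limit in Lemma \ref{lem:rem} gives, uniformly on the half-space,
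\[\|LW-\bar F_\nu[W_\nu]\|^0_{z,\nu}\lesssim\nu^{2-2a}\qquad(\nu\le\nu_0).\]
Suppose that $|W_\nu|\lesssim\nu^{-b}$ for some $b\in(0,a]$ with $b\ne2/3$. By \eqref{eq:det}, $\|LW\|^0_{z,\nu}\lesssim\nu^{-3b}$. Hence $|\D_\nu W_\nu|=|\dot K_\nu LW|\lesssim\nu^{1-3b}$. If $b>2/3$, this improves $b$ to $3b-2$, which triples $1-b$. If $b<2/3$, it shows that $W_\nu$ converges uniformly. We start from $b=a$ and increase $b$ slightly should it equal $2/3$. After finitely many steps, we find that $W$ is bounded and continuous. Letting $\nu\to0$ then gives
\[\D_tW=\gamma(\Delta W-\fm^2W-\lambda\bar g|W|^2W)\qquad\text{on }\R_-\times\R^d .\]
If $\bar g>0$, Proposition \ref{prop:liou} gives $W=0$. If $\bar g=0$, Lemma \ref{lem:lin} and \eqref{eq:W} give $W=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:apriori}
Almost surely, $T^*=\infty$ for every initial condition in $C_b$, and
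\[\|u(t)\|_a\lesssim t^{-1/2}+\sup_{[t-1,t]}(\cZ^\circ)^{\frac1{1-a}},\qquad\sup_{[0,T]}\|u\|_a\lesssim\sup_{[0,T]}\cZ^{\frac1{1-a}} .\]
\end{proposition}

\begin{proof}
By \eqref{eq:mu}, $N_\mu\le C_0N_{\mu/2}$. Take $R$ from Lemma \ref{lem:step} with $\eta=1/C_0$, and fix $T<T^*$. We claim that $N_\mu(t)\le1$ whenever $R\mu^2\le t\le T$ and $\mu^{1-a}\cZ^\circ\le1/R$ on $[t-R\mu^2,t]$.

The claim holds for all small $\mu$, since $u$ is bounded on $[0,T]$. Suppose that it holds for $\mu/2$, and let $t$ satisfy the hypotheses for $\mu$. Every time in $[t-R\mu^2/4,t]$ satisfies the hypotheses for $\mu/2$. Lemma \ref{lem:step} gives $N_{\mu/2}(t)\le1/C_0$, so $N_\mu(t)\le1$. This proves the claim.

The hypothesis forces $R\mu^2\le1$. We may thus take $\mu^{-1}$ comparable to the right-hand side of the first estimate, and \eqref{eq:mu} gives $\|u(t)\|_a\lesssim\mu^{-1}$. By Lemma \ref{lem:classical}, $T^*=\infty$. For the second estimate, the same induction with $\cZ$ shows that $N_\mu\le1$ on $(-\infty,T]$ whenever $\mu^{1-a}\sup_{[0,T]}\cZ\le1/R$.
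\end{proof}

\subsection{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $u,u'$ correspond to two regularisations and set $w=u-u'$. We work on the event $\sup_{[0,T]}(\cZ\vee\cZ')\le M$, whose probability tends to one as $M\to\infty$, uniformly in $\eps,\eps'$. By Proposition \ref{prop:apriori}, there is $A=A(M)\ge M$ that bounds $\|u\|_a$ and $\|u'\|_a$ on $[0,T]$.

The force $f=(\D_t+\gamma\mathrm H)w$ is the sum of $\cN-\cN'$ and of the differences of the two sources. Let $\mu$ be small, $z=(t,x)$ with $0\le t\le T$, and $\nu\le\mu\wedge\jb x^{-1}$. Lemma \ref{lem:rem}, applied with $\ell=\nu$, gives
\[\nu^{2+a}\|f\|^0_{z,\nu}\lesssim\sup_{[0,T]}\mathcal D+A^2\mu^{2-2a}\sup_{[t-4\mu^2,t]}\|w\|_{a,\mu}.\]
By Lemma \ref{lem:schauder}, the finite quantity $X=\sup_{t\le T}e^{-t/\mu^2}\|w(t)\|_{a,\mu}$ satisfies $X\lesssim\sup\mathcal D+A^2\mu^{2-2a}X$. Choosing $\mu$ small in terms of $A$, we obtain
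\[\sup_{[0,T]}\|u-u'\|_a\le C(M,T)\sup_{[0,T]}\mathcal D .\]
Each $u_\eps$ is bounded and continuous, so it belongs to $C([0,T];\sC^{-a})$. Proposition \ref{prop:stoch} now gives convergence in probability, to a limit that is independent of the approximations. The second estimate of Proposition \ref{prop:apriori} upgrades this to convergence in $L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $t>0$. Interpolating item (iii) with item (ii) for some $a<\sigma$ shows that $u_\eps(t)$ converges in probability in $\sC^{-\sigma}$ whenever the initial conditions do. Thus the Markov semigroups of \eqref{eq:ren} satisfy $\mathcal P^\eps_t\Phi(u_{0,\eps})\to\mathcal P_t\Phi(u_0)$ for all bounded continuous $\Phi$ and all $u_{0,\eps}\to u_0$. This implies that $\mathcal P_t\Phi$ is continuous and that the semigroup property passes to the limit. The embedding $\sC^{-a}\subset\sC^{-\sigma}$ is compact, so the laws of $u(t)$, $t\ge1$, are tight by item (ii). The Krylov-Bogoliubov theorem concludes.
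\end{proof}

\section{Extension to complex radii and blow-up}

The notation of this section is independent of that of the flow. By scaling and conjugation, we may assume that $\lambda=|\gamma|=1$ and $\theta>0$. Powers are principal branches.

\subsection{The inner equation}

\begin{lemma}\label{lem:inner}
There are $c_*\in\C\setminus\{0\}$, $A>0$ and a holomorphic solution $V_*$ of
\begin{equation}\label{eq:inner}
V''+pV'+\tfrac12V=-V^2
\end{equation}
on $\{\Re p+|\Im p|>A\}$ such that $V_*(p)=c_*p^{-1/2}+O(|p|^{-1})$ at infinity in $|\arg p|\le5\pi/8$.
\end{lemma}

\begin{proof}
\textit{Step 1: the Laplace transform.} If $V$ is the Laplace transform of $g$, equation \eqref{eq:inner} becomes $(kg)'-(k^2+\frac12)g=g*g$. With $g=k^{-1/2}e^{k^2/2}\phi$, it reads
\begin{equation}\label{eq:phi}
\phi'(k)=k^{-1/2}\int_0^k\frac{e^{-s(k-s)}}{\sqrt{s(k-s)}}\,\phi(s)\phi(k-s)\,ds,\qquad\phi(0)=\frac c{\sqrt\pi}.
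\end{equation}
We solve this equation as a power series in $c$. Its coefficients are non-negative and non-decreasing for $k>0$. If the term $k^2$ is removed from the equation for $g$, the solution is
\[g_0(k)=\frac12\sum_{n\ge1}\frac{(2c)^nk^{n/2-1}}{\Gamma(n/2)},\]
as one checks on its Laplace transform $c/(\sqrt p-2c)$. Dropping the exponential in \eqref{eq:phi} gives the equation for $k^{1/2}g_0$. This exponential has modulus at most one when $|\arg k|\le\pi/4$, so comparing coefficients yields
\begin{equation}\label{eq:type}
|\phi(k)|\lesssim|c|\,e^{5|c|^2|k|}\qquad(|\arg k|\le\pi/4).
\end{equation}
For $c,k>0$, the term $k^2g$ has a favourable sign. Comparing coefficients again, and keeping the even $n$, gives $g\ge g_0\ge2c^2e^{4c^2k}$.

\smallskip\noindent\textit{Step 2: a zero of the Stokes constant.} Let $c\ge1$ and $k\ge20c^2$. By symmetry, monotonicity and \eqref{eq:type},
\[\phi'(k)\lesssim\frac{c\,\phi(k)}k\int_0^{k/2}s^{-1/2}e^{-sk/4}\,ds\lesssim c\,k^{-3/2}\phi(k).\]
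Hence $S(c)=\lim_{k\to+\infty}\phi(k)$ exists and is $O(ce^{100c^4})$. Since the coefficients are non-negative, the limit exists locally uniformly in $c\in\C$, and $S$ is entire of order at most four. On the other hand, $S(c)\ge\phi(4c^2)\ge4c^3e^{8c^4}$ for $c>0$.

Suppose that $S$ vanishes only at the origin. By Hadamard's theorem, $S(c)=ce^{q(c)}$ for a real polynomial $q$, and the two bounds force $q$ to have degree four and a positive leading coefficient. In particular, $S(c)/c\to\infty$ as $c\to-\infty$.

Now consider the set of $c<0$ for which $\phi<0$ on $[0,\infty]$. It is open and contains all small $c<0$. For $c$ in its closure, $\phi$ is non-positive, hence non-decreasing by \eqref{eq:phi}, and $\phi(\infty)=S(c)\ne0$. The set is therefore also closed, and it equals $(-\infty,0)$. It follows that $|S(c)|\le|c|/\sqrt\pi$ for all $c<0$, a contradiction. We fix $c=c_*\neq0$ with $S(c_*)=0$.

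\smallskip\noindent\textit{Step 3: gluing.} By \eqref{eq:type}, the functions
\[V_\pm(p)=\int_0^{e^{\pm i\pi/4}\infty}e^{-kp}g(k)\,dk\]
solve \eqref{eq:inner} in the half-planes $\Re(e^{\pm i\pi/4}p)>5|c_*|^2$. They have the required asymptotics by Watson's lemma. It remains to prove that they agree for large real $p$.

The function $\phi$ is bounded on $\R_+$ and of exponential type, so the Phragm\'en-Lindel\"of principle gives $|\phi(k)|\lesssim e^{C|\Im k|}$ for $|\arg k|\le\pi/4$. By Vitali's theorem, $\phi(p+i\tau)\to0$ as $p\to+\infty$, for each real $\tau$. In the contour integral for $V_+-V_-$, replace the part with $\Re k\le p$ by the segment $k=p+i\tau$, $|\tau|\le p$. The remaining rays contribute $O(e^{-p^2+Cp})$. On the segment, $e^{-kp+k^2/2}=e^{-(p^2+\tau^2)/2}$. By dominated convergence,
\[E(p):=e^{p^2/4}(V_+-V_-)(p)=o(p^{-1/2}e^{-p^2/4}).\]
But $E''=(p^2/4-V_+-V_-)E=(p^2/4+O(p^{-1/2}))E$. By the Liouville-Green theorem, this equation has a basis of solutions asymptotic to $p^{-1/2}e^{\pm p^2/4}$. Hence $E=0$.
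\end{proof}

\subsection{The profile}\label{sec:profile}

\begin{proof}[Proof of Theorem \ref{thm:blow}(i)]
Set $b=d/2$ and $P=2\sqrt b\sin\theta$. It suffices to consider a sequence of parameters with $P\to\infty$ and to construct a profile for all but finitely many of them. All limits below are taken along this sequence. With $\fa=\frac12+i\omega$, the profile equation is
\[\gamma b^{-1}yQ''+(\gamma-y)Q'-\fa Q=\gamma|Q|^2Q .\]

\noindent\textit{Step 1: change of variables.} We look for $Q$ holomorphic near $(0,\infty)$. Write $\tilde f(y)=\overline{f(\bar y)}$, so that $|Q|^2$ extends to $Q\tilde Q$. Put
\[y=\gamma\zeta,\qquad\zeta=e^w,\qquad p=i\sqrt b\,(\zeta-1),\qquad\text{so that}\quad\tilde p=P\gamma-\gamma^2p .\]
The turning points $y=\gamma$ and $y=\bar\gamma$ are the zeros of $p$ and $\tilde p$. Substitute $Q=Bp^{-\fa}Y$ with $B>0$. With primes denoting derivatives in $p$, the equation becomes
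\begin{equation}\label{eq:Y}
\zeta Y''+pY'=\mathcal G:=\frac{2\fa\zeta}pY'-\frac{\fa(\fa+1)\zeta}{p^2}Y-c\,p^{-\fa}\frac{(P\gamma)^{\bar\fa}}{\tilde p^{\,\bar\fa}}Y^2\tilde Y,
\end{equation}
where $c=\gamma B^2(P\gamma)^{-\bar\fa}$. We have $\arg c=\theta/2+\omega\log P$. Thus every $c$ in a small disc around $c_*$ determines $B$ and $\omega$ continuously, and $\omega\to0$ uniformly. We take $c$ as the parameter.

Let $K$ be a large constant and $\delta=K/\sqrt b$. We work in the domain
\[D=\{-2\theta<\Im w<0,\quad|\Re w|+|\Im w|>\delta,\quad|\Re w|+|\Im w+2\theta|>\delta\}.\]
It contains the positive $y$-axis, which is the line $\Im w=-\theta$, and it is invariant under $y\mapsto\bar y$. On $D$, we have $\Re p,\Re\tilde p>0$, $|p|\wedge|\tilde p|\gtrsim K$ and $|\zeta|\lesssim|p|\wedge|\tilde p|$. Let $\mathcal H$ be the Banach space of holomorphic functions on $D$ with finite norm
\[\|h\|=\sup|h|/\varpi,\qquad\varpi=|p|^{-1/2}(P/|\tilde p|)^{1/2}.\]
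The weight $\varpi$ is bounded. Since $|\zeta|+|\tilde p|/P\lesssim1+|p|/P$, we also have $|\zeta||p|^{-2}\lesssim\varpi$. Implicit constants below do not depend on $K$, $b$ or $\theta$.

\smallskip\noindent\textit{Step 2: the linear equation.} With $\Psi=b(w-e^w+1)$, the equation $\zeta Y''+pY'=h$ reads $(e^\Psi Y')'=e^\Psi h/\zeta$. Define
\[\Lambda h=\int e^\Psi h\,\frac{dp}\zeta,\]
where the integral runs from $\zeta=0$ to $\zeta=\infty$ along $\Im w=-2\delta$. For $h\in\ker\Lambda$, let $Y[h]$ be the solution for which $e^\Psi Y'$ vanishes at both ends of this line and $Y\to1$ as $y\to+\infty$. We claim that
\begin{equation}\label{eq:Ybound}
|Y'|\lesssim\|h\|\,\varpi/|p|,\qquad|Y-1|\lesssim\|h\|\,(|p|^{-1/2}+P^{-1/2}).
\end{equation}

Starting from a point of $D$, move in the $w$-plane in the direction $-1+i$ while $\Re\zeta<1$, and in the direction $1+i$ as soon as $\Re\zeta\ge1$; the latter condition then persists. This path cannot meet the lower boundary of $D$. When it reaches the upper boundary, follow that boundary away from $-i\delta$, to $\zeta=0$ or $\zeta=\infty$. Bounded holomorphic functions have boundary values, so Cauchy's theorem applies to such a path.

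Let $s$ be $\sqrt b$ times the arc length in $w$, so that $ds=|dp/\zeta|$. We have $d\Psi=b(1-\zeta)\,dw$, and on the first part of the path
\[\Re\big((1-\zeta)(\pm1+i)\big)=-|1-\Re\zeta|-|\Im\zeta| .\]
On the slanted sides of the upper boundary, the same real part is $-\delta+O(\delta^2)$. On the horizontal part, $1-\zeta$ is real and has the favourable sign. Hence $-d\Re\Psi/ds\gtrsim|p|\gtrsim K$ along the whole path, whereas $|d\log(\varpi/|p|)/ds|\lesssim1$. For $K$ large, it follows that
\[|e^\Psi|\,\varpi\lesssim-\frac d{ds}\big(|e^\Psi|\,\varpi/|p|\big).\]
Integrating this inequality proves the first bound.

For the second bound, note that $\varpi/|p|\lesssim|p|^{-3/2}+P^{-1}|\tilde p|^{-1/2}\one_{|\tilde p|\le P/2}$. Integrate along the circle $|y|=\text{const}$ up to the positive $y$-axis, and then along that axis to infinity. On the arc, $|p|$ is bounded below by a multiple of its initial value plus the length travelled if $\arg y>0$, and the same is true of $|\tilde p|\le|p|$ if $\arg y<0$. In the latter case we also have $|p|\ge P/2$. The axis lies at distance $P/2$ from $p=0$. This proves \eqref{eq:Ybound}.

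\smallskip\noindent\textit{Step 3: the limit problem.} The limiting objects are
\[D_\infty=\{\Re p>0,\ \Re p+|\Im p|>K\},\qquad\varpi_\infty=|p|^{-1/2},\qquad\Psi_\infty=p^2/2,\qquad\zeta=1.\]
They define $\mathcal H_\infty$, $\Lambda_\infty$ and $Y_\infty[h]$, and \eqref{eq:Ybound} holds with $P=\infty$ by the same proof. By Montel's theorem, any bounded sequence $h\in\mathcal H$ has a subsequence that converges locally uniformly to some $h_\infty\in\mathcal H_\infty$, whose norm is at most $\liminf\|h\|$. On the line of integration, $|e^\Psi|\le C_Ke^{-c\sqrt b|\Re w|}$, so $\Lambda h\to\Lambda_\infty h_\infty$ by dominated convergence. If $h\in\ker\Lambda$, the same argument and \eqref{eq:Ybound} give $Y[h]\to Y_\infty[h_\infty]$ and $\widetilde{Y[h]}\to1$, locally uniformly in $p$. In particular, $\limsup\|\Lambda\|\le\|\Lambda_\infty\|$.

We have $\Lambda_\infty(1/p)=\pm i\pi\neq0$. Choose $e_\infty$ in the unit ball of $\mathcal H_\infty$ with $|\Lambda_\infty e_\infty|>\frac12\|\Lambda_\infty\|$. After a small real translation of its argument, $e_\infty$ is eventually defined on $D$ and bounded there by $|p|^{-1/2}$. Then $e=e_\infty\,(P\gamma/\tilde p)^{1/2}$ lies in the unit ball of $\mathcal H$. The projection $\Pi=1-e\Lambda/\Lambda e$ onto $\ker\Lambda$ eventually has norm at most $3$, and so does its analogue $\Pi_\infty$.

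\smallskip\noindent\textit{Step 4: fixed point.} Let $\mathcal G(h)$ be the right-hand side of \eqref{eq:Y} evaluated at $Y=Y[h]$. For $|c|\le2|c_*|$, we have $\|\mathcal G(0)\|\le C_1$, where $C_1\ge|c_*|+1$ depends only on $c_*$. By \eqref{eq:Ybound}, $\mathcal G$ has Lipschitz constant $O(K^{-1/2})$ on the ball of radius $6C_1$ in $\ker\Lambda$. Fix $K$ large. Then $\Pi\mathcal G$ is a contraction of this ball, and its fixed point $h_c$ is continuous in $c$. If $\Sigma(c):=\Lambda\mathcal G(h_c)$ vanishes, then $Y[h_c]$ solves \eqref{eq:Y}.

The same construction applies to
\[\mathcal G_\infty=Y'/p-\tfrac34Y/p^2-c\,p^{-1/2}Y^2 .\]
It gives a function $\Sigma_\infty$ which is holomorphic in $|c|<2|c_*|$, because no conjugation remains. By Step 3 and the uniqueness of the fixed point, $\Sigma\to\Sigma_\infty$ uniformly near $c_*$.

Let $Y_*=p^{1/2}V_*/c_*$ and $h_*=Y_*''+pY_*'$. By Lemma \ref{lem:inner} and Cauchy's estimates, for $K$ large, $h_*$ belongs to $\ker\Lambda_\infty$, has norm at most $|c_*|+1$, and satisfies $Y_\infty[h_*]=Y_*$ and $h_*=\mathcal G_\infty(h_*)$. Thus $\Sigma_\infty(c_*)=0$.

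On the other hand, $\Sigma_\infty(0)\ne0$. Otherwise, $V=p^{-1/2}Y$ would be a non-zero solution of the linear equation $V''+pV'+V/2=0$, hence an entire function. Then $v(x)=V(ix)$ would solve $v''-xv'=v/2$ on $\R$ and tend to zero at both ends, which contradicts the maximum principle.

So $c_*$ is an isolated zero of $\Sigma_\infty$. The continuous function $\Sigma$ eventually has positive winding number on a small circle around $c_*$, and it therefore has a zero. For this value of $c$, we have $|Y-1|\le\frac12$ and hence $|Q(y)|\asymp(1+y)^{-1/2}$. The resulting function $u_*$ is a locally bounded solution away from $x=0$. That singularity is removable, and $u_*$ is smooth.
\end{proof}

\subsection{Adding the noise and the potential}\label{sec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:blow}(ii)]
We use the Lyapunov-Perron method. Let $q=u_*(-1,\cdot)$, and note that $|u_*(t,x)|\lesssim(\sqrt{-t}+|x|)^{-1}$. For an integer $J\ge1$, consider the map
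\[u(-1,\cdot)\mapsto e^{-\fa J}u(-e^{-J},e^{-J/2}\cdot)\]
defined near $q$ in $C_b$ by the equation of item (i). It fixes $q$. By scale invariance, its derivative at $q$ is $\mathcal A^J$, for a real-linear operator $\mathcal A$ that does not depend on $J$.

By Duhamel's formula and the decay of $u_*$, the operator $\mathcal A^J$ is a compact perturbation of the rescaled free evolution, whose norm is at most $Ce^{-J/2}$. The essential spectral radius of $\mathcal A$ is thus at most $e^{-1/2}$. Choose $\eta\in(0,1/4)$ such that $\mathcal A$ has no spectrum of modulus $e^{-\eta}$. We solve the recursion $w_{n+1}=\mathcal A^Jw_n+f_n$, $n\ge0$, forwards on the spectral subspace inside this circle and backwards on the complementary one. For the norm $\sup_ne^{\eta nJ}\|\cdot\|_\infty$, the solution operator has norm at most $Ce^{\eta J}$, with $C$ independent of $J$.

Let $Z_\eps$ be the bounded stochastic convolution of Lemma \ref{lem:classical}. Set
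\[\ell_n=\sqrt Te^{-nJ/2},\qquad q+w_n=\ell_n^{2\fa}(u_\eps-Z_\eps)(T-\ell_n^2,\ell_n\cdot).\]
Equation \eqref{eq:ren} becomes $w_{n+1}=\mathcal A^Jw_n+E_n(w_n)$. In the variables of step $n$, it differs from the scale-invariant equation by the potential $\ell_n^4|x|^2$ and by polynomial terms whose coefficients are $O(\ell_n)$ in $C_b$.

By \eqref{eq:mehler} and Duhamel's formula, the difference between the linear evolutions with and without this potential is bounded on $C_b$. It is $O(\ell_n^2)$ after composition, on either side, with multiplication by $\jb x^{-1}$. Since $u_*$ has this decay, the only effect of the potential that is not small with $\ell_n$ is on the free evolution of $w_n$, and that term carries the factor $e^{-J/2}$. Consequently,
\[\|E_n(0)\|_\infty\le C_J\ell_n,\qquad\operatorname{Lip}\big(E_n|_{\|w\|_\infty\le\delta}\big)\le Ce^{-J/2}+C_J(\delta+\ell_n).\]
Choose $J$ large, then $\delta$ small, then $T$ small. The contraction principle gives a solution of the recursion with $w_n\to0$. The corresponding $u_\eps$ exists on $[0,T)$. Testing it at $x=0$ and scale $\ell_n$ gives $\|u_\eps(T-\ell_n^2)\|_a\gtrsim\ell_n^{a-1}\to\infty$.
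\end{proof}

\section{Spectral gap analysis and renormalisation constants}\label{sec:proba}

We now prove Proposition \ref{prop:stoch}. Let $\mathsf B$ be a ball of fixed radius centred at $z_0=(t_0,x_0)$. All scales are at most $\jb{x_0}^{-1}$. For a quantity attached to a tree, we write $X_\nu\preceq\nu^b$ if, for every $\kappa>0$ and suitable $r,\varsigma$, all $L^p(\Omega)$ norms of $\sup_\nu\nu^{\kappa-b}X_\nu$ are $O(\jb{x_0}^{2j}\|u_{0,\eps}\|_\sigma^k)$, uniformly in $z_0$ and $\eps$. Set
\[q=2\vee\tfrac d{\beta-1},\qquad\varrho=1+\tfrac dq=\beta\wedge(1+\tfrac d2).\]
By \eqref{eq:beta} and $\sigma<\sigma_*$, every tree other than $\Xi$ and $\Upsilon$ satisfies
\begin{equation}\label{eq:gain}
\deg\tau\ge-3(\alpha\vee\sigma)>-\varrho .
\end{equation}
Let $h$ range over the unit ball of the Cameron-Martin space of $\xi$, and let $\D_h$ denote the derivative in the direction $h$.

\begin{lemma}\label{lem:stoch}
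The constants $c_\tau$ can be chosen so that, for every tree and every $\sigma\in[0,\sigma_*)$,
\begin{equation}\label{eq:ind}
\sup_{z\in\mathsf B}\|F^\tau_\nu\|_{z,\nu}\preceq\nu^{\deg\tau},\qquad\sup_h\big\|\,\|\D_hF_\nu^\tau\|_{\cdot,\nu}\big\|_{L^2_tL^q_x(\mathsf B)}\preceq\nu^{\deg\tau+\varrho}.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the number of vertices that are not legs, for all radii and all $\sigma$ at once. For $\Upsilon$, with the norm $\|\cdot\|^0$, the claim follows from the definition of $\|\cdot\|_\sigma$. For $s=0$, it follows from \eqref{eq:det}. For any other tree, \eqref{eq:flow}, \eqref{eq:bil} and the induction hypothesis give
\begin{equation}\label{eq:dF}
\sup_{z\in\mathsf B}\|\D_\nu F_\nu^\tau\|_{z,\nu}\preceq\nu^{\deg\tau-1}.
\end{equation}

\noindent\textit{Step 1: the derivative.} We have $\|h\|_{L^2_tH^{1+d/2-\beta}_x}\lesssim1$. Therefore
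\[\Big\|\sup_{\varphi\in\cB^r}|\jb{\rho_\eps*h(t),\varphi_x^\nu}|\Big\|_{L_t^2L_x^q}\lesssim\nu^{\varrho-\beta}.\]
This follows from the Sobolev embedding if $q>2$, and from $H^{\varrho-\beta}\subset B^{\varrho-\beta}_{2,\infty}$ if $q=2$. The Cauchy-Schwarz inequality in time and Minkowski's inequality then give the second bound of \eqref{eq:ind} for $\Xi$.

For the other trees, $\D_hF_0^\tau=0$. Apply $\D_h$ to \eqref{eq:flow} and use \eqref{eq:bil}, estimating the differentiated factor in $L^2_tL^q_x$ and the other factor uniformly. The local supremum in \eqref{eq:bil} is controlled by a local average, thanks to \eqref{eq:scale}. Thus $\D_\nu\D_hF^\tau_\nu$ satisfies the second bound of \eqref{eq:ind} with one power of $\nu$ less. By \eqref{eq:scale} again, it remains to integrate $(\nu/\bar\nu)^{2\varsigma}\bar\nu^{\deg\tau+\varrho-1-\kappa}$ over $\bar\nu\in(0,\nu)$. The integral converges by \eqref{eq:gain}, if $\kappa$ and $\varsigma$ are small.

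\smallskip\noindent\textit{Step 2: the mean.} We prove the first bound of \eqref{eq:ind} for $\E F^\tau_\nu$. Write $\dot E_\nu=\E\,\D_\nu F_\nu^\tau$, which satisfies \eqref{eq:dF}. By the symmetry $\xi\mapsto-\xi$, the mean vanishes unless the number of noises is even, that is, unless $m+k$ is odd. Note that
\[\deg\tau=(2-2\alpha)(n-1)+2j+\alpha(m+k-3)-\sigma k .\]
There are four cases.

(a) \textit{The tree has $k=0$ and is not a mass tree.} Since it contains at least two noises, $\deg\tau>0$. We integrate \eqref{eq:dF} from $0$, using \eqref{eq:scale}.

(b) \textit{The tree has $k\ge1$, and either $m+k\ge3$ or $j\ge1$.} Then $\deg\tau\ge-3\sigma>-2$. For $m+k\ge3$, this follows from the formula above if $\sigma\le\alpha$, and from \eqref{eq:gain} otherwise. For $m+k=1$, we even have $\deg\tau\ge-\sigma$. Since $\dot E_{\bar\nu}$ is supported in $0\le t\le C\bar\nu^2$, the second bound of \eqref{eq:scale} gains the factor $(\bar\nu/\nu)^{2-2\varsigma}$. We can again integrate from $0$.

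(c) \textit{The tree has $k=1$ and $m=j=0$.} Here $\dot E_{\bar\nu}$ is a real-linear function of the datum that commutes with spatial translations. Write $\delta=\psi_1+\Delta^l\psi_2$ with $l$ large and $\psi_1,\psi_2\in C^r$ supported in the unit ball. This gives
\[\varphi^\nu=\psi_1^{\bar\nu}*\varphi^\nu+\psi_2^{\bar\nu}*(\bar\nu/\nu)^{2l}(\Delta^l\varphi)^\nu .\]
In each term, we move the second factor onto the datum, which becomes locally bounded by $C\nu^{-\sigma}\|u_{0,\eps}\|_\sigma$. We then apply \eqref{eq:dF} with $\sigma=0$ and use the support in time. After increasing $r$ by $2l+1$, we get
\[\|\dot E_{\bar\nu}\|_{z,\nu}\lesssim(\bar\nu/\nu)^{2-2\varsigma}\,\bar\nu^{\deg\tau+\sigma-1-\kappa}\,\nu^{-\sigma}\|u_{0,\eps}\|_\sigma .\]
This is integrable in $\bar\nu$, since $\deg\tau+\sigma=(2-2\alpha)n-2>-2$.

(d) \textit{The tree is a mass tree.} Then $-2<\deg\tau\le0$. By phase invariance of the noise, $\dot E_\nu$ is $\C$-linear. On $t\ge C\nu^2$, it commutes with translations and with $x\mapsto-x$. It therefore acts there on affine functions of $x$ as multiplication by a number $e_\nu$. By \eqref{eq:dF} with $x_0=0$, we have $|e_\nu|\lesssim\nu^{\deg\tau-1-\kappa}$ for all $\nu\le1$. We choose
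\[c_\tau=-\int_0^1e_\nu\,d\nu,\]
which is finite for $\eps>0$. Then
\[\E F_\nu^\tau\phi=-\one_+\phi\int_\nu^1e_{\bar\nu}\,d\bar\nu+\int_0^\nu\big(\dot E_{\bar\nu}\phi-e_{\bar\nu}\one_+\phi\big)\,d\bar\nu .\]
The first term is $O(\nu^{\deg\tau-\kappa})$. On $t\ge C\bar\nu^2$, the integrand of the second term annihilates affine functions of $x$, so Taylor's formula for $\phi$ gains $(\bar\nu/\nu)^2$. On the remaining time layer, we gain $(\bar\nu/\nu)^{2-2\varsigma}$ as in case (b). The integral converges and is also $O(\nu^{\deg\tau-\kappa})$.

\smallskip\noindent\textit{Step 3: moments and suprema.} Fix $z$, $\nu$ and admissible test data, and let $X=\nu^{-2}\jb{F^\tau_\nu(\phi_1,\dots,\phi_m),\one_I\otimes\varphi_x^\nu}$. It belongs to a finite sum of Wiener chaoses. The Gaussian spectral gap inequality and hypercontractivity give
\[\|X\|_{L^p}\lesssim|\E X|+\big\|\sup\nolimits_h|\D_hX|\big\|_{L^2}.\]
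By \eqref{eq:scale} and H\"older's inequality, passing from $L^2_tL^q_x$ to a pointwise bound costs $\nu^{-\varrho}$. Steps 1 and 2 thus yield
\[\|X\|_{L^p}\lesssim(|I|/\nu^2)^\varsigma\,\nu^{\deg\tau-\kappa}\jb{x_0}^{2j}\|u_{0,\eps}\|_\sigma^k .\]

It remains to move the suprema inside the expectation. By locality, we may expand $\varphi$ and the $\phi_i$ in Fourier series on a box of size $C\nu$. The resulting sums converge after increasing $r$ by $d+2$. Every interval is a union of dyadic intervals, with at most two in each generation. For large $p$, the supremum over $I$ therefore costs only the replacement of $\varsigma$ by $\varsigma/2$. By \eqref{eq:scale}, we may restrict $z$ to a grid of $O(\nu^{-d-2})$ points. A union bound over this grid and over dyadic $\nu$ costs an arbitrarily small power of $\nu$. The other values of $\nu$ are reached by integrating \eqref{eq:dF} from a dyadic scale. This closes the induction.
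\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stoch}]
For a tree with $s\ge1$, we have $\deg\tau-\deg_a\tau\ge a-\alpha\vee\sigma>0$, and $\sigma$ plays no role if $k=0$. Since $\nu\le\jb x^{-1}$, the contribution to $\cZ$ of a unit cube near $x_0$ is $O(\jb{x_0}^{-\kappa})$ in every $L^p$, for some $\kappa>0$. Summing $p$-th powers over the cubes, with $p$ large, gives the moment bounds.

For two regularisations, we run the induction of Lemma \ref{lem:stoch} on the differences. For $\Xi$, moving $\rho_\eps-\rho'_{\eps'}$ onto the test function gains $1\wedge((\eps\vee\eps')/\nu)\le((\eps\vee\eps')/\nu)^{\kappa/2}$. For $\Upsilon$, we gain the distance between the data. In each bilinear term, the difference falls on one of the two factors, and all the other steps are linear, including the definition of $c_\tau$. Hence \eqref{eq:ind} holds for the differences, with a factor that tends to zero. The same summation over cubes gives $\sup_{[0,T]}\mathcal D\to0$. Finally, adding a convergent sequence to $c_\tau$ for a mass tree with $n=1$ affects none of these estimates.
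\end{proof}

\appendix
\section{Estimates on the kernels}

By Mehler's formula, the kernel $M_t(x,y)$ of $e^{-t\gamma\mathrm H}$ satisfies, on bounded time intervals,
\begin{equation}\label{eq:mehler}
|M_t(x,y)|+\sqrt t\,|\nabla_xM_t(x,y)|\lesssim t^{-d/2}\exp\big(-c|x-y|^2/t-ct|x|^2\big).
\end{equation}

\begin{lemma}\label{lem:classical}
Fix $\eps>0$. Almost surely, for every initial condition in $C_b$, equation \eqref{eq:ren} has a unique maximal mild solution that is continuous and bounded on $[0,T]\times\R^d$ for each $T<T^*$. If $T^*<\infty$, then $\|u(t)\|_a$ is unbounded as $t\to T^*$, for every $a<1$.
\end{lemma}

\begin{proof}
Let $Z_\eps(t)=\sqrt{2\Re\gamma}\int_0^te^{-(t-s)\gamma\mathrm H}\xi_\eps(s)\,ds$. By \eqref{eq:mehler}, this Gaussian field has variance $O(\jb x^{-2})$, and its local H\"older norms have moments that grow at most polynomially in $x$. It is therefore continuous and bounded on bounded time intervals. The equation for $v=u-Z_\eps$ is solved by Picard iteration, and $\|v(t)\|_\infty$ is unbounded if $T^*<\infty$.

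In that case, choose points $(t,x_0)$ with $|v(t,x_0)|\ge M/2$, where $M=\sup_{s\le t}\|v(s)\|_\infty\to\infty$. Duhamel's formula on $[t-M^{-2},t]$ and \eqref{eq:mehler} give $|v(t,x)|\lesssim M^3\jb x^{-2}$ and $|\nabla v(t)|\lesssim M^2$. Hence $\jb{x_0}\lesssim M$. Testing at $x_0$ and at a small multiple of the scale $1/M$ gives $\|u(t)\|_a\gtrsim M^{1-a}$.
\end{proof}

The next lemma is proved by Simon's scaling method \cite{Sim}.

\begin{lemma}\label{lem:schauder}
Let $a\in(0,1)$ and let $\mu$ be small enough. Let $w$ be bounded and continuous on $[0,T]\times\R^d$, and zero for negative times. Then, uniformly in $\mu$ and $T$,
\[\sup_{t\le T}e^{-t/\mu^2}\|w(t)\|_{a,\mu}\lesssim\sup_{t\le T,\,x}\ \sup_{\nu\le\mu\wedge\jb x^{-1}}e^{-t/\mu^2}\nu^{2+a}\|(\D_t+\gamma\mathrm H)w\|^0_{(t,x),\nu}.\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\mu\to0$ along which the left-hand side equals one and the right-hand side tends to zero. Choose $(t_0,x_0)$, a scale $\ell$ and a test function that achieve half of the left-hand side. Set $W=e^{-t_0/\mu^2}\ell^aw\circ S$, with $S$ as in \eqref{eq:resc}. Along a subsequence, $\ell/\mu\to\kappa$ and $\ell|x_0|\to\fm$. By \eqref{eq:incr}, the increments of $W$ against smooth test functions are $O(|t_2-t_1|)+o(1)$. As in Lemma \ref{lem:step}, we extract a limit that is non-zero at time $0$. It satisfies the hypotheses of Lemma \ref{lem:lin}, which is a contradiction.
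\end{proof}

\section{Liouville theorems}\label{app:L}

\begin{lemma}\label{lem:lin}
Let $a>0$, $\fm,\kappa\ge0$ and $\nu_*=1/(\fm\vee\kappa)\in(0,\infty]$. Let $W$ be a weakly continuous solution of $\D_tW=\gamma(\Delta-\fm^2)W$ on $t\le0$ such that $|\jb{W(t),\varphi_x^\nu}|\le e^{\kappa^2t}\nu^{-a}$ for all $\varphi\in\cB^1$, $x\in\R^d$ and $\nu<\nu_*$. Then $W=0$.
\end{lemma}

\begin{proof}
For a smooth test function $\varphi$, we have $\jb{W(t),\varphi}=e^{-\gamma\fm^2T}\jb{W(t-T),e^{T\gamma\Delta}\varphi}$. By a partition of unity, this is $O\big(e^{-(\kappa^2+\fm^2\Re\gamma)T}(\sqrt T\wedge\nu_*)^{-a}\big)$, which tends to zero as $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:liou}
Assume \eqref{eq:C} and let $\fm\ge0$. Every bounded solution of $\D_tW=\gamma(\Delta W-\fm^2W-|W|^2W)$ on $\R_-\times\R^d$ vanishes.
\end{proposition}

\begin{proof}
The solution is smooth. Set $e=\frac12|\nabla W|^2+\frac12\fm^2|W|^2+\frac14|W|^4$ and $B^-_R=B^-(0,R)$. Let $\chi$ be a space-time cut-off equal to one on $B_R^-$ and supported in $B(0,2R)$. Multiply the equation by $\bar W\chi^4$ and take real parts. The error term $R^{-2}|W|^2\chi^2$ is bounded by a small multiple of $|W|^4\chi^4$ plus $CR^{-4}$, so $\int_{B_R^-}e\lesssim R^{d-2}$. Next, divide the equation by $\gamma$ and multiply it by $\D_t\bar W\chi^2$. Since $\Re(1/\gamma)>0$, we obtain
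\begin{equation}\label{eq:en}
\sup_{-R^2\le t\le0}\int_{|x|\le R}e+\int_{B^-_R}|\D_tW|^2\lesssim R^{-2}\int_{B_{2R}^-}e\lesssim R^{d-4}.
\end{equation}
For $d\le3$, it suffices to let $R\to\infty$.

\smallskip\noindent\textit{The case $d=4$.} By \eqref{eq:en}, $\int_{\R^4}e$ is bounded in time and $\D_tW\in L^2(\R_-\times\R^4)$. Fix $t$, $R$ and an integer $l$. One of the radii $r=2^iR$, $0\le i<l$, satisfies $\int_{r\le|x|\le2r}|W(t)|^4\lesssim1/l$. Test the equation at time $t$ against $\bar W$ times the square of a spatial cut-off at this radius. By H\"older's inequality,
\[\int_{|x|\le R}e(t)\lesssim2^lR\,\|\D_tW(t)\|_{L^2}+l^{-1/2}.\]
Square integrability gives $R^{-1}\int_{-R^2}^0\|\D_tW\|_{L^2}\,dt\to0$ as $R\to\infty$. Hence $\limsup_RR^{-2}\int_{B^-_R}e\lesssim l^{-1/2}$ for every $l$, and \eqref{eq:en} gives $e=0$.

\smallskip\noindent\textit{The case $d\ge5$.} Choose $p>2\vee\frac d3$ with $\cos\theta>1-2/p$. The function $w=\D_tW$ solves
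\[\D_tw=\gamma(\Delta w-\fm^2w-2|W|^2w-W^2\bar w).\]
For $2\le q\le p$, we have
\begin{align*}
\Re\big[\gamma(2|W|^2|w|^2+W^2\bar w^2)\big]&\ge|\gamma|(2\cos\theta-1)|W|^2|w|^2\ge0,\\
\Re\big[\gamma\nabla w\cdot\nabla(|w|^{q-2}\bar w)\big]&\ge|\gamma|\tfrac q2\big(\cos\theta-1+\tfrac2q\big)|w|^{q-2}|\nabla w|^2 .
\end{align*}
Testing against $|w|^{q-2}\bar w\chi^2$ therefore gives
\[\sup_{-R^2\le t\le0}\int_{|x|\le R}|w|^q+\int_{B_R^-}\big|\nabla|w|^{q/2}\big|^2\lesssim R^{-2}\int_{B^-_{2R}}|w|^q .\]
By \eqref{eq:en}, the $L^2$ average of $w$ on $B_R^-$ is $O(R^{-3})$. Finitely many steps of Moser's iteration give the same bound for its $L^p$ average. The last display then yields $\sup_t\int_{|x|\le R}|w|^p\lesssim R^{d-3p}\to0$. So $W$ is stationary and satisfies $\Delta|W|^2\ge2|W|^4$. Since it is bounded, it vanishes by the maximum principle.
\end{proof}

\begin{thebibliography}{MRRS22}\small
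\bibitem[BCGS26]{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano, J. Shi. Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five. arXiv:2609.23685.
\bibitem[BDF23]{BDF} A. de Bouard, A. Debussche, R. Fukuizumi. Two-dimensional Gross-Pitaevskii equation with space-time white noise. \emph{Int. Math. Res. Not.}, 2023.
\bibitem[BM25]{BM} Y. Bruned, A. Minguella. Renormalisation in the flow approach for singular SPDEs. arXiv:2504.04885.
\bibitem[CG25]{CG} I. Chevyrev, M. Gubinelli. Large field problem in coercive singular PDEs. arXiv:2510.20716.
\bibitem[CMW23]{CMW} A. Chandra, A. Moinat, H. Weber. A priori bounds for the $\Phi^4$ equation in the full sub-critical regime. arXiv:1910.13854.
\bibitem[COW22]{COW} I. Chevyrev, T. Oh, Y. Wang. Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity. arXiv:2205.14488.
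\bibitem[DF24]{DF} J. Dahne, J.-L. Figueras. Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg-Landau equations. Preprint, 2024.
\bibitem[DFT26]{DFT} A. Deya, R. Fukuizumi, L. Thomann. On the parabolic $\Phi^4_3$ model for the harmonic oscillator II: global existence and invariant measures. arXiv:2609.12026.
\bibitem[DGL94]{DGL} C. Doering, J. Gibbon, C. Levermore. Weak and strong solutions of the complex Ginzburg-Landau equation. \emph{Physica D} 71, 1994.
\bibitem[DGR23]{DGR} P. Duch, M. Gubinelli, P. Rinaldi. Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime. Preprint, 2023.
\bibitem[Duc21]{Duc} P. Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.
\bibitem[GV97]{GV} J. Ginibre, G. Velo. The Cauchy problem in local spaces for the complex Ginzburg-Landau equation II. \emph{Comm. Math. Phys.} 187, 1997.
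\bibitem[Hos18]{Hos} M. Hoshino. Global well-posedness of complex Ginzburg-Landau equation with a space-time white noise. arXiv:1704.04396.
\bibitem[HS23]{HS} M. Hairer, R. Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. arXiv:2301.10081.
\bibitem[KS91]{KS} M. Kruskal, H. Segur. Asymptotics beyond all orders in a model of crystal growth. \emph{Stud. Appl. Math.} 85, 1991.
\bibitem[LOTT24]{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} 237, 2024.
\bibitem[Mat20]{Mat} T. Matsuda. Global well-posedness of the two-dimensional stochastic complex Ginzburg-Landau equation with cubic nonlinearity. arXiv:2003.01569.
\bibitem[MM26]{MM} S. Mackowiak, A. Minguella. The stochastic Ginzburg-Landau equation with harmonic potential in the full subcritical regime. arXiv:2611.08038.
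\bibitem[MRRS22]{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel. On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. \emph{Invent. Math.} 227, 2022.
\bibitem[OAI26]{OAI} OpenAI. Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus. Preprint, 2026.
\bibitem[P\v S01]{PS} P. Plech\'a\v c, V. \v Sver\'ak. On self-similar singular solutions of the complex Ginzburg-Landau equation. \emph{Comm. Pure Appl. Math.} 54, 2001.
\bibitem[Sim97]{Sim} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5, 1997.
\end{thebibliography}
\end{document}
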